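\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\def\oM{\overline{M}}
\def\bP{\mathbb P}
\def\bZ{\mathbb Z}
\def\bR{\mathbb R}
\def\bA{\mathbb A}
\def\cO{\mathcal O}
\def\Pic{\operatorname{Pic}}
\def\NS{\operatorname{NS}}
\def\Exc{\operatorname{Exc}}
\def\pr{\operatorname{pr}}
\def\oEff{\overline{\operatorname{Eff}}}

\newtheoremstyle{statement}{}{}{\itshape}{}{\scshape}{.}{ }{}
\newtheoremstyle{prose}{}{}{}{}{\scshape}{.}{ }{}
\swapnumbers
\theoremstyle{statement}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{prose}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Review}[Theorem]{}
\numberwithin{equation}{Theorem}

\begin{document}

\title[Extremal Divisors and Hypergraph Determinants]
{Extremal Divisors on $\oM_{0,n}$\\ and Hypergraph Determinants}
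\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Castravet and Tevelev that hypergraphs
satisfying a strict Hall-type inequality produce extremal divisors on $\oM_{0,n}$
that are not pulled back from fewer markings. The proof rests on one determinant
and one dimension count, and requires no analysis of the boundary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The pseudoeffective cone $\oEff(X)$ of a smooth projective variety is seldom known,
and even individual extremal rays can be hard to find. Birational morphisms are
a dependable source, since every contracted divisor spans such a ray.

On the moduli space $\oM_{0,n}$ of stable rational curves, the visible rays come from
the boundary. Keel and Vermeire \cite{V} found a different one for $n=6$, and Castravet
and Tevelev \cite{CT1} placed it in a large family. To a collection
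$\Gamma=\{\Gamma_1,\ldots,\Gamma_d\}$ of subsets of $N=\{1,\ldots,n\}$ they attach the morphism
$$\pi:\ \oM_{0,n+1}\to\prod_{\alpha=1}^d\oM_{0,\Gamma_\alpha\cup\{n+1\}}$$
whose components are forgetful maps. When $\pi$ is birational, its exceptional divisors
that meet the interior descend to extremal divisors on $\oM_{0,n}$.

The difficult part is to show that these divisors exist and do not come from a smaller
number of markings. The main theorem on divisors in \cite{CT1}, Theorem~3.5 there,
treats collections of triples, under two additional hypotheses on Brill--Noether loci.
Its proof follows boundary divisors, with their multiplicities, through an auxiliary
fibration $\oM_{0,n}\to(\bP^1)^{n-4}$. In the sequel \cite{CT2} the same authors removed
both hypotheses, allowed subsets of any size, and proved that the divisor is irreducible.
Theirs is the simplest proof we know of, and later papers \cite{Op,LPST} refer to it.
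It develops a combinatorial invariant called capacity and then studies the boundary
divisors and discrepancies of~$\pi$ \cite[\S\S3--4]{CT2}.

We prove the theorem in this stronger form (Theorem~\ref{Main}). On the interior, $\pi$
is a product of linear projections from $\bP^{n-2}$ to a product $Y$ of $d$ projective
spaces, and its exceptional locus is cut out by a determinant~$F$. A single dimension
count shows that this map is birational and that the image of $\{F\ne0\}$ misses at most
$d$ divisors of $Y$. Since $Y$ has Picard number $d$, this leaves room for only one
irreducible factor of $F$. Projective invariance shows that $F$ involves every variable,
so its zero locus is neither a boundary divisor nor a pull-back.
We need no Brill--Noether schemes, Kapranov blow-ups, purity theorem, capacity or
discrepancies.

Several ingredients are borrowed. The linear projections and the descent of extremality
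from $\oM_{0,n+1}$ come from \cite{CT1}. The idea of counting exceptional divisors by
Picard numbers is taken from \cite{CT2}. Determinantal equations for these divisors
appear in \cite[\S8]{CT2} and \cite[\S3]{Op}, where irreducibility is already known by
the time they are introduced. Our linear system is the lifting system of scene analysis,
and $F\ne0$ is essentially a case of a theorem of Whiteley~\cite{W}. The dimension count
resembles the one used for photo spaces in \cite{DMR}. What we add is the observation that
on $Y$ this count yields irreducibility as well as birationality, and that the degrees
of $F$ then settle everything else. The results of \cite{CT1,CT2} on rigid curves, canonical
models and compactified Jacobians are separate, and we do not treat them.

The paper is arranged as follows. Section~\ref{DetSection} introduces the determinant.
In Section~\ref{DivSection} we state the theorem and recall a criterion for extremality.
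Section~\ref{InvSection} contains the dimension count, and Section~\ref{ProofSection}
completes the proof. As a supplement, Section~\ref{PlanarSection} derives the planar
realization theorem of \cite[\S6]{CT2} by comparing two determinants.

\section{Hypertrees and their Determinants}\label{DetSection}

The ground field $k$ is algebraically closed, of any characteristic. About $\oM_{0,n}$
we use only the following facts \cite{Kn}: it is a smooth projective compactification of
$M_{0,n}$, forgetful maps extend to it, and $p:\oM_{0,n+1}\to\oM_{0,n}$ is flat, with
geometric fibers $\bP^1$ over $M_{0,n}$. The exceptional locus $\Exc$ of a morphism is
the closed set of points that are not isolated in their fibers.

\begin{Definition}
Let $\Gamma=\{\Gamma_1,\ldots,\Gamma_d\}$ be a covering of $N$ by subsets, called
hyperedges, with at least three elements each. The valence $v_i$ is the number of
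hyperedges through~$i$. For a non-empty $S\subset\{1,\ldots,d\}$ put
$$\Gamma_S=\bigcup_{\alpha\in S}\Gamma_\alpha,\qquad
w(S)=\sum_{\alpha\in S}(|\Gamma_\alpha|-2),\qquad e(S)=|\Gamma_S|-2-w(S).$$
We call $\Gamma$ a \emph{hypertree} if
\begin{equation}
e(S)\ge0\ \text{ for all }S\ne\emptyset,\qquad\text{and}\qquad
\sum_{\alpha=1}^d(|\Gamma_\alpha|-2)=n-2.\tag{\ddag}\label{weak}
\end{equation}
A hypertree is \emph{irreducible} if all $v_i\ge2$ and
\begin{equation}
e(S)\ge1\quad\text{whenever}\quad 1<|S|<d.\tag{\dag}\label{strict}
\end{equation}
The terms are those of \cite{CT2}, except that we allow a reducible hypertree to have
vertices of valence~$1$. From now on $\Gamma$ is a hypertree.
\end{Definition}

\begin{Review}\textsc{The linear model.}\label{model}
Let $V$ and $V_\alpha$ be the spaces of $k$-valued functions on $N$ and on $\Gamma_\alpha$,
modulo constants. By \eqref{weak}, both
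$$\bP=\bP(V)\qquad\text{and}\qquad Y=\bP(V_1)\times\ldots\times\bP(V_d)$$
have dimension $n-2$. Let $U\subset\bP$ be the open set of functions that are
non-constant on every hyperedge. Restriction of functions defines a morphism
$$f:\,U\to Y.$$
Placing the marking $n+1$ at infinity identifies $M_{0,n+1}$ with the open set of
injective functions in $U$. In the same way $\prod M_{0,\Gamma_\alpha\cup\{n+1\}}$
is open in $Y$, and $\pi=f$ on $M_{0,n+1}$.

A point $u\in Y$ is a collection of lines $u_\alpha\subset V_\alpha$. Put
$$V(u)=\{y\in V:\ y|_{\Gamma_\alpha}\in u_\alpha\ \text{for all }\alpha\},
\qquad\text{so that}\qquad f^{-1}(u)=\bP(V(u))\cap U.$$
Locally on $Y$, the space $V(u)$ is the kernel of an $(n-2)\times(n-1)$ matrix of
regular functions. In particular, $V(u)\ne0$ for every~$u$.
\end{Review}

\begin{Review}\textsc{The determinant.}
For $q=(q_1,\ldots,q_n)\in(k^2)^n$, let $K(q)$ be the space of $d$-tuples
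$(\ell_1,\ldots,\ell_d)$ of linear forms on $k^2$ such that
$$\ell_\alpha(q_i)=\ell_\beta(q_i)\quad\text{whenever}\quad i\in\Gamma_\alpha\cap\Gamma_\beta.$$
It contains the two-dimensional space $\ell_1=\ldots=\ell_d$, which we remove by setting
$\ell_1=0$. This leaves $2d-2$ unknown coefficients. For each $i$ it is enough to compare
one hyperedge through $i$ with the other $v_i-1$, so the number of equations is
\begin{equation}\label{square}
\sum_i(v_i-1)=\sum_\alpha|\Gamma_\alpha|-n=2d-2.
\end{equation}
Let $\Delta(q)$ be the determinant of this square system ($\Delta=1$ if $d=1$).
It vanishes if and only if $\dim K(q)\ge3$.

The vector $q_i$ enters linearly in $v_i-1$ rows and does not appear in the others.
Applying $g\in\operatorname{GL}_2$ to all the $q_i$ transforms each of the $d-1$ pairs of
columns by~$g$. Hence
\begin{equation}\label{invariance}
\Delta(t_1gq_1,\ldots,t_ngq_n)=(\det g)^{d-1}\prod_i t_i^{v_i-1}\cdot\Delta(q).
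\end{equation}
In particular, the polynomial
$$F(x_1,\ldots,x_n)=\Delta\bigl((x_1,1),\ldots,(x_n,1)\bigr)$$
satisfies $F(ax+b)=a^{d-1}F(x)$. So $F$ is a form of degree $d-1$ on~$V$.
\end{Review}

\begin{Lemma}\label{dictionary}
{\rm(a)} The fiber of $f$ through $x\in U$ is irreducible, and it has positive dimension
if and only if $F(x)=0$.

{\rm(b)} If $F\ne0$, then $F$ has degree exactly $v_i-1$ in $x_i$.
\end{Lemma}

\begin{proof}
(a) The fiber is open in $\bP(V(f(x)))$. A function $y:N\to k$ represents an element of
$V(f(x))$ if and only if $y=a_\alpha x+b_\alpha$ on each $\Gamma_\alpha$. The coefficients
are unique because $x$ is non-constant on $\Gamma_\alpha$. This identifies the space of
such functions with $K(q)$, where $q_i=(x_i,1)$. So the fiber has dimension $\dim K(q)-2$.

(b) The degree is at most $v_i-1$, and the coefficient of $x_i^{v_i-1}$ is obtained by
replacing $(x_i,1)$ with $(1,0)$ in $\Delta$. If this coefficient is zero, then by
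homogeneity $\Delta$ vanishes whenever $q_i=(1,0)$. By \eqref{invariance} it then
vanishes identically.
\end{proof}

\begin{Remark}\label{BN}
In \cite{CT1}, a point $q\in M_{0,n}$ is regarded as a map $\varphi:\Sigma\to\bP^1$, where
$\Sigma$ is glued from $d$ copies of $\bP^1$ according to $\Gamma$. Then
$K(q)=H^0(\Sigma,\varphi^*\cO(1))$. Thus the Brill--Noether locus $G^2$ of that paper is
$\{\Delta=0\}\subset M_{0,n}$, and $W^2$ is by definition its image. By
Lemma~\ref{dictionary}(a), the hypothesis $W^2\ne\emptyset$ says exactly that $\Exc(\pi)$
meets $M_{0,n+1}$.
\end{Remark}

\section{Extremal Divisors from Hypertrees}\label{DivSection}

As in \cite{CT1}, a ray $R$ of $\oEff$ is an \emph{edge} if $R^\perp$ is spanned by linear
forms that are non-negative on $\oEff$. An edge is extremal: if a sum of two
pseudoeffective classes lies in $R$, then all these forms vanish on both summands.

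\begin{Theorem}[Castravet--Tevelev]\label{Main}
Let $\Gamma$ be a hypertree.

{\rm(a)} The morphism $\pi$ is birational. Each irreducible component of $\Exc(\pi)$ that
meets $M_{0,n+1}$ has the form $E=p^{-1}(D)$ for a prime divisor $D\subset\oM_{0,n}$.
The divisors $E$ and $D$ span edges of $\oEff(\oM_{0,n+1})$ and $\oEff(\oM_{0,n})$.

{\rm(b)} If $\Gamma$ is irreducible, then there is exactly one such component. For every
$i\in N$, the forgetful map sends $D$ onto $\oM_{0,N\setminus\{i\}}$. Consequently, $D$ is
not a pull-back from $\oM_{0,I}$ for any proper subset $I\subset N$.
\end{Theorem}

\begin{Remark}
For $n-2$ triples, \eqref{strict} reads $|\Gamma_S|\ge|S|+3$ for $2\le|S|\le n-3$. The
inequalities $v_i\ge2$ are a standing assumption in \cite{CT1}. So (b) contains
\cite[Th.~3.5 and Prop.~3.7]{CT1}, without their Brill--Noether hypotheses. The vertex
of valence $2$ mentioned there is found in the proof of Proposition~\ref{irreducible}.
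Part (a) and Remark~\ref{BN} give \cite[Cor.~3.3]{CT1}.
\end{Remark}

\begin{Example}
For $\Gamma=\{123,245,346,156\}$ one finds
$$\pm F=(x_4-x_2)(x_5-x_1)(x_6-x_3)-(x_4-x_3)(x_5-x_2)(x_6-x_1).$$
The equation $F=0$ is the relation of Menelaus, and $D$ is the Keel--Vermeire divisor
\cite[Ex.~3.4]{CT1}.
\end{Example}

Extremality will come from the following standard fact; compare \cite[Lem.~3.2]{CT1} and
the covering curve criterion in \cite{CC,Op}. We include a proof for completeness.

\begin{Lemma}\label{edge}
Let $\pi:M\to M'$ be a birational morphism and $p:M\to M''$ a surjective morphism of smooth
projective varieties. Let $D\subset M''$ be a prime divisor such that $E=p^{-1}(D)$ is
irreducible and $\dim\pi(E)<\dim E$. Then $E$ and $D$ span edges of $\oEff(M)$ and $\oEff(M'')$.
\end{Lemma}

\begin{proof}
Let $m=\dim M$ and $s=\dim\pi(E)\le m-2$. Let $A$ be the pull-back of a very ample divisor
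on $M'$, and let $B$ be a very ample effective divisor on $M$ with no $\pi$-exceptional
component. Consider the linear form
$$\gamma(\xi)=\xi\cdot E\cdot A^s\cdot B^{m-2-s}\qquad\text{on }\NS(M)_\bR.$$
It is non-negative on prime divisors other than $E$, positive on $B$, and zero on
pull-backs from $M'$. Apply it to $\pi^*\pi_*B=B+aE+C$, where $a\ge0$ and $C$ is effective
and does not contain $E$. We get $\gamma(E)<0$.

The cone $\oEff(M)$ contains no line, so the forms $\lambda$ that are non-negative on it
span the dual space. Their projections
$$\lambda-\frac{\lambda(E)}{\gamma(E)}\,\gamma$$
therefore span $E^\perp$, and they are non-negative on every prime divisor. So $E$ spans
an edge. The form $\gamma\circ p^*$ is negative on $D$ and non-negative on all other prime
divisors of $M''$, so the same reasoning applies to~$D$.
\end{proof}

\section{Inverting the Product of Projections}\label{InvSection}

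We sort the non-zero solutions $x\in V(u)$ by the hyperedges on which they are constant.
For $S\subset\{1,\ldots,d\}$, let
$$X_S=\{(x,u)\in\bP\times Y:\ x\in\bP(V(u)),\ \text{and $x$ is constant on }\Gamma_\alpha
\Leftrightarrow\alpha\in S\}.$$
Thus $X_\emptyset$ is the graph of $f$. Let $\pr:\bP\times Y\to Y$ be the projection.

\begin{Lemma}\label{count}
Suppose that $S\ne\emptyset$ and $X_S\ne\emptyset$. Then $X_S$ is irreducible, of dimension
at most $n-3$. If $\Gamma$ is irreducible and $|S|\ge2$, then $\dim X_S\le n-4$.
\end{Lemma}

\begin{proof}
Let $S=S_1\sqcup\ldots\sqcup S_c$ be the partition given by the connected components of the
hypergraph $\{\Gamma_\alpha\}_{\alpha\in S}$. A function is constant on each of these
hyperedges if and only if it is constant on each of the disjoint sets $\Gamma_{S_j}$.
So $x$ runs through an open subset of a linear subspace of $\bP$ of codimension
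$$\sum_j(|\Gamma_{S_j}|-1)=w(S)+c+\sum_je(S_j).$$
The line $u_\alpha$ is determined by $x$ if $\alpha\notin S$, and is arbitrary if
$\alpha\in S$. So $X_S$ is the product of this open set with
$\prod_{\alpha\in S}\bP(V_\alpha)$, which has dimension $w(S)$. Hence $X_S$ is
irreducible, and by \eqref{weak}
$$\dim X_S=n-2-c-\sum_je(S_j)\le n-3.$$
Equality requires $c=1$ and $e(S)=0$. If $\Gamma$ is irreducible and $|S|\ge2$, this forces
$|S|=d$. But then $x$ is constant on $\Gamma_{S_1}=N$, which is impossible for $x\in\bP$.
\end{proof}

\begin{Proposition}\label{birational}
The form $F$ is non-zero, and $f$ maps $U_0=U\setminus\{F=0\}$ isomorphically onto an open
subset of $Y$.
\end{Proposition}

\begin{proof}
Since $V(u)\ne0$ for all $u$, we have
\begin{equation}\label{cover}
Y=f(U)\cup\bigcup_{S\ne\emptyset}\pr(X_S).
\end{equation}
By Lemma~\ref{count}, $f$ is dominant. As $\dim U=\dim Y$, its general fiber is finite,
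so $F\ne0$ by Lemma~\ref{dictionary}(a). On the open subset of $Y$ where $\dim V(u)=1$,
the map $h:u\mapsto V(u)\in\bP$ is a morphism by Cramer's rule. By
Lemma~\ref{dictionary}(a) again, $f$ and $h$ are inverse isomorphisms between $U_0$ and
$h^{-1}(U)$.
\end{proof}

\begin{Proposition}\label{irreducible}
If $\Gamma$ is irreducible, then so is $F$.
\end{Proposition}

\begin{proof}
Let $B_1,\ldots,B_b$ be the prime divisors of $Y$ that lie outside $f(U_0)$. The
hypersurface $U\setminus U_0$ is a union of positive-dimensional fibers of $f$, so its image
has dimension at most $n-4$. By \eqref{cover} and Lemma~\ref{count}, each $B_j$ is
therefore the closure of one of the $d$ irreducible sets $\pr(X_{\{\alpha\}})$. Thus $b\le d$.

Regarding $U_0$ as an open subset of $Y$, we have the exact sequence
(cf.~\cite[II.6.5]{H})
$$0\to\cO^*(U_0)/k^*\xrightarrow{\ \operatorname{div}\ }\bigoplus_{j=1}^b\bZ B_j\to
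\Pic Y=\bZ^d\to\Pic U_0\to0.$$
Regarding $U_0$ as an open subset of $\bP$, we see that $\Pic U_0$ is generated by the
hyperplane class, which is killed by $\deg F=d-1>0$. So $\Pic U_0$ is finite, and the
map $\bZ^b\to\bZ^d$ has rank $d$. Since $b\le d$, it is injective. We conclude that
every unit on $U_0$ is constant.

If $F$ had non-proportional irreducible factors $G$ and $H$, then
$G^{\deg H}/H^{\deg G}$ would be a non-constant unit on $U_0$. Hence $F=G^r$ with $G$
irreducible. By \eqref{square} and $d\le n-2$, the $n$ positive integers $v_i-1$ add up
to less than $2n$, so some $v_i$ equals $2$. By Lemma~\ref{dictionary}(b), $F$ has degree
$1$ in that variable, and so $r=1$.
\end{proof}

\section{Proof of Theorem~\ref{Main}}\label{ProofSection}

\begin{proof}[Proof of {\rm(a)}]
The morphism $\pi$ agrees with $f$ on $M_{0,n+1}$, so it is birational by
Proposition~\ref{birational}. By Lemma~\ref{dictionary}(a),
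$$\Exc(\pi)\cap M_{0,n+1}=\{F=0\}\cap M_{0,n+1}.$$
By \eqref{invariance}, this is the preimage in $M_{0,n+1}$ of the hypersurface
$\{\Delta=0\}\subset M_{0,n}$, which may be empty. Let $D\subset\oM_{0,n}$ be the closure
of a component of that hypersurface. Since $p$ is flat, every component of $E=p^{-1}(D)$
dominates $D$. Since the generic fiber over $D$ is irreducible, so is $E$. These
divisors $E$ are therefore exactly the components of $\Exc(\pi)$ that meet $M_{0,n+1}$.
Being components of $\Exc(\pi)$, they satisfy $\dim\pi(E)<\dim E$, and
Lemma~\ref{edge} applies.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
The polynomial $F$ is irreducible by Proposition~\ref{irreducible}, and it involves all
$n\ge3$ variables by Lemma~\ref{dictionary}(b). So no difference $x_i-x_j$ divides $F$.
It follows that $\{F=0\}\cap M_{0,n+1}$ is non-empty and irreducible, which is the first claim.

Fix $i$ and give general values to the variables $x_j$, $j\ne i$. Then $F$ becomes a
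polynomial of degree $v_i-1\ge1$ in $x_i$, so it has a root. The root differs from every
$x_j$, because $x_i-x_j$ does not divide $F$. Hence a general point of
$M_{0,N\setminus\{i\}}$ lies in the image of $D$. This image is closed, so it is all of
$\oM_{0,N\setminus\{i\}}$. Finally, a divisor pulled back from $\oM_{0,I}$ does not
dominate $\oM_{0,N\setminus\{i\}}$ if $i\notin I$.
\end{proof}

\section{Planar Realizations}\label{PlanarSection}

Let $\Gamma$ be irreducible. A \emph{planar realization} of $\Gamma$ is a configuration of
$n$ distinct points of $\bP^2$ in which a triple is collinear exactly when it is contained
in a hyperedge. In \cite{CT2}, the hypertree divisor $D_\Gamma$ is defined as the closure
of the set of points of $M_{0,n}$ obtained by projecting planar realizations to a line.
The determinant shows quickly that this is the same divisor.

\begin{Proposition}[{cf.~\cite[\S6]{CT2}}]
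The divisor $D$ of Theorem~\ref{Main}{\rm(b)} equals $D_\Gamma$.
\end{Proposition}

\begin{proof}
Given a planar realization and a projection that separates its points, choose affine
coordinates in which the projection is $(x_j,y_j)\mapsto x_j$. Then $y\in V(f(x))$. The
points are not all collinear, so $x$ and $y$ are independent in $V$. Hence $F(x)=0$, and
$D_\Gamma\subset D$.

Conversely, let $x$ be a general point of $\{F=0\}$ and choose $y\in V(f(x))$ independent
of $x$. The points $(x_j,y_j)\in\bA^2$ are distinct, and each hyperedge is collinear.
It remains to show that a triple $T$ contained in no hyperedge is not collinear.

Pick $i\notin T$ and delete $i$ from one hyperedge through it. This does not decrease any
$e(S)$, and it raises $e(\{1,\ldots,d\})$ to $1$ because $v_i\ge2$. So now $e(S)\ge1$
whenever $|S|\ge2$. Discard the shortened hyperedge if it has become a pair, and add $T$
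as a new hyperedge. Adding $T$ to a subfamily lowers $e$ by at most $1$. It does not
lower $e$ of a single hyperedge, since $T$ brings a new vertex. The total weight $w$ is
again $n-2$, so we have obtained a hypertree $\Gamma'$ on $N$.

By Proposition~\ref{birational}, its determinant $F'$ is non-zero. By
Lemma~\ref{dictionary}(b), $F'$ has degree $v_i-2$ in $x_i$, whereas $F$ has degree $v_i-1$.
So the irreducible polynomial $F$ does not divide $F'$, and $F'(x)\ne0$. If $T$ were
collinear, then $y$ would be an affine function of $x$ on every hyperedge of $\Gamma'$,
and Lemma~\ref{dictionary}(a) would give $F'(x)=0$.
\end{proof}

\end{document}
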